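\documentclass[11pt]{amsart}
\usepackage[text={160mm,230mm},centering]{geometry}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\Diag}{{\rm diag}}
\newcommand{\Sym}{{\rm Sym}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\PGL}{{\rm PGL}}
\newcommand{\PSL}{{\rm PSL}}
\newcommand{\PSU}{{\rm PSU}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\into}{\hookrightarrow}
\newcommand{\sF}{\mathsf F}
\newcommand{\sH}{\mathsf H}
\newcommand{\sT}{\mathsf T}
\newcommand{\sK}{\mathsf K}
\newcommand{\sS}{\mathsf S}
\newcommand{\sB}{\mathsf B}

\begin{document}

\title{Automorphism groups of cubic sixfolds}
\author{Claude}
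\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all finite groups that act faithfully on smooth complex cubic sixfolds. Exactly $35$ of them are maximal. Of these, $25$ are realized by sums of cubic forms in fewer variables, and the other $10$ are not.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about the finite groups acting on smooth complex cubic hypersurfaces. These groups are known for surfaces (\cite{Se42}, \cite{Ho97}, \cite{Do12}) and for threefolds (\cite{WY20}). Laza--Zheng \cite{LZ22} found the symplectic groups of fourfolds. Yang--Yu--Zhu \cite{YYZ} then found all groups in dimensions four and five, where there are $15$ and $20$ maximal ones. More recently, Fu--Wang--Zheng \cite{FWZ26} listed the full automorphism groups of threefolds and fourfolds together with their families. In arbitrary dimension one knows the orders of automorphisms and many abelian groups (\cite{GL11}, \cite{Zh22}), as well as the largest order of an automorphism group (\cite{EL25}, \cite{YYZb}). As far as we know, no classification was available beyond dimension five. We obtain one in dimension six.

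\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
The finite groups admitting a faithful action on a smooth cubic sixfold are, up to isomorphism, the subgroups of the following $35$ groups $\Gamma_i$. None of these $35$ groups embeds in another.
\begin{center}\rm\small
\renewcommand\arraystretch{1.1}
\begin{tabular}{cccccc}
\hline
$i$&$\Gamma_i$&order&$i$&$\Gamma_i$&order\\
\hline
1&$C_3^7\rtimes S_8$&88179840&19&$C_3\times G(8,4)\times S_3$&576\\
2&$H_{108}\times(C_3^4\rtimes S_5)$&1049760&20&$C_3\times\PGL(2,7)\times S_3$&6048\\
3&$(H_{108}\wr C_2)\times S_3$&139968&21&$(C_3.A_7)\times S_3$&45360\\
4&$C_8\times(C_3\wr S_4)$&15552&22&$C_3\times\GL(2,3)\times S_3$&864\\
5&$S_5\times(C_3\wr S_4)$&233280&23&$H_{648}\times S_3$&3888\\
6&$C_{24}\times H_{108}$&2592&24&$C_{192}$&192\\
7&$C_3\times S_5\times H_{108}$&38880&25&$C_3\times(C_{43}\rtimes C_7)$&903\\
8&$C_3\rtimes(C_8\wr C_2)$&384&26&$S_9$&362880\\
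9&$C_3\rtimes(S_5\wr C_2)$&86400&27&$C_{85}\rtimes C_8$&680\\
10&$C_{24}\times S_5$&2880&28&$C_{128}$&128\\
11&$C_{16}\times(C_3\wr S_3)$&2592&29&$G(16,4)$&128\\
12&$\PSL(2,11)\times(C_3\wr S_3)$&106920&30&$(C_{16}\times C_2)\rtimes C_2$&64\\
13&$C_{16}\times H_{108}$&1728&31&$C_4^2\rtimes C_2$&32\\
14&$\PSL(2,11)\times H_{108}$&71280&32&$(C_4\times C_2^2)\rtimes C_2$&32\\
15&$C_{96}\times S_3$&576&33&$C_2\times(C_4^2\rtimes C_3)$&96\\
16&$(C_{63}\rtimes C_6)\times S_3$&2268&34&$C_4\circ\GL(2,3)$&96\\
17&$(C_3.M_{10})\times S_3$&12960&35&$C_2.S_5$&240\\
18&$C_3\times S_7\times S_3$&90720&&&\\
\hline
\end{tabular}
\end{center}
\end{theorem}

Subsection \ref{ss:ex} specifies the extensions in the table and gives a sixfold for each group. The first $25$ groups come from equations that split into forms in disjoint sets of variables. The last ten do not, and five of them are $2$-groups. Along the way we also determine the abelian $2$-groups acting on smooth cubics of any dimension $n\ge2$ (Proposition \ref{prop:ab}).

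We now outline the proof. The method of \cite{OY19}, \cite{WY20} and \cite{YYZ} runs through abstract groups of increasing order with a computer. We argue instead from the normal subgroups of $G=\Aut(X)$. If $G$ has a nontrivial normal subgroup of odd order then, with few exceptions, it preserves a smooth form that splits (Lemma \ref{lem:odd}). Such forms are handled by the results in lower dimensions, after an extra step for summands in six variables (Lemma \ref{lem:six}). Otherwise $G$ is a $2$-group, or has a normal $2$-subgroup containing its own centralizer, or has a quasisimple subnormal subgroup. We treat these cases in Theorems \ref{thm:2}, \ref{thm:constr} and \ref{thm:comp}. The main tool is to regard the cubic form as a multiplication on $\C^8$: smoothness forces the square of a subspace to be at least as large as the subspace.

No new computer calculation is needed, but we do use the computer-aided results of \cite{WY20} and \cite{YYZ}, recalled in Subsection \ref{ss:known}. We classify groups up to isomorphism. We do not list the families of sixfolds in the finer sense of \cite{FWZ26}, and the classification in dimensions at least seven remains open.

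\section{Notation}

(2.1) Let $F$ be a cubic form on a complex vector space $V$ of dimension $N$. It is \emph{smooth} if $dF_v\ne0$ for all $v\neq0$, and \emph{smooth on} a subspace if its restriction is smooth. Following \cite{YYZ}, it is \emph{partitionable} if in some coordinates it is a sum of two forms in disjoint nonempty sets of variables. For smooth $F$, the stabilizer $G_F\subset\GL(V)$ is finite and contains the group $\mu_3$ of scalar cube roots of unity. For $N\ge4$ the hypersurface $X_F$ has $\Aut(X_F)=G_F/\mu_3$ (\cite{MM63}). If moreover $3\nmid N$, then $G_F\cong\mu_3\times\Aut(X_F)$ (\cite[Theorem 3.5]{GLM23}).

\medskip

(2.2) The group induced by $G$ on a module $U$ is $G|_U$. A \emph{weight} of $V$ is a linear character $\lambda$ of $G$ whose eigenspace $V_\lambda$ is nonzero, and $V^G=V_1$. The eigenspaces of a given involution are $V_\pm$. Decompositions into submodules are taken orthogonal for a fixed invariant Hermitian product.

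\medskip

(2.3) We write $A\into B$ if $A$ is isomorphic to a subgroup of $B$. As usual, $O(G)$ and $O_p(G)$ are the largest normal subgroups of odd order and of $p$-power order, and $O^2(G)$ is generated by the elements of odd order. A \emph{component} is a quasisimple subnormal subgroup. Components commute with each other and with $O_2(G)$. If $O(G)=1$ and there are no components, then $O_2(G)$ contains its centralizer (\cite[\S31]{As00}). We also use the following symbols.
\begin{flushleft}
\begin{tabular}{rl}
$\xi_k$, $\tau$&the number $e^{2\pi i/k}$ and the matrix $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$;\\
$D_n,QD_n,Q_n$&the dihedral, quasidihedral and quaternion groups of order $n$;\\
$G(m,p)$&the group of monomial $2\times2$ matrices whose nonzero entries $a,b$\\
&satisfy $a^m=b^m=(ab)^{m/p}=1$, so that $G(m,1)=C_m\wr C_2$;\\
$H_{108}$, $H_{648}$&the groups $(C_3^2\rtimes C_3)\rtimes C_4$ and $((C_3^2\rtimes C_3)\rtimes Q_8)\rtimes C_3$ of Subsection \ref{ss:known};\\
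$C_2.S_5$&the extension of $\SL(2,5)$ covering $S_5$ in which transpositions lift\\
&to involutions.
\end{tabular}
\end{flushleft}

\section{Squares of subspaces and smoothness}

In this section $F$ is a smooth cubic form on $V$ with polarization $F(u,v,w)$, and $G\subset G_F$.

\begin{definition}
For $u,v\in V$ define $uv\in V$ by $\langle w,uv\rangle=F(u,v,w)$ for all $w$. For subspaces $S,T$ let $ST$ be the span of the products. The \emph{square} of $S$ is $S^2=SS$.
\end{definition}

The product is conjugate-linear in each factor. So for submodules, $ST$ is a quotient of $(S\otimes T)^*$ and $S^2$ is a quotient of $\Sym^2S^*$. Moreover
\[
V_\alpha V_\beta\subset V_{(\alpha\beta)^{-1}},\qquad ST\perp U\iff SU\perp T.
\]
We write $[\alpha,\beta,\dots]$ for the span of linearly independent vectors of weights $\alpha,\beta,\dots$. Part (1) below is a coordinate-free form of \cite[Lemma 3.2]{OY19}.

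\begin{lemma}\label{lem:sq}
Let $S\subset V$ be a subspace.
\begin{enumerate}
\item We have $v^2\ne0$ for $v\ne0$, and $\dim S^2\ge\dim S$. In particular $\dim V_\lambda\le\dim V_{\lambda^{-2}}$, with equality if $\lambda$ has odd order.
\item If $S^2\subset S$, then $F$ is smooth on $S$. This applies to $V_\lambda$ if $\lambda^3=1$.
\item If $S$ is a submodule, the kernel of $G$ on $S^2$ induces an elementary abelian $2$-group on $S$.
\item If $G$ is a nontrivial $2$-group, then $V$ has a weight of order $2$, and $V^G\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The vector $v^2$ represents $\frac13dF_v$, which gives (2). For (1), the coordinates of $\overline{v^2}$ are $\dim S^2$ quadratic forms on $S$ with no common nontrivial zero. Equality for odd order follows by iterating $\lambda\mapsto\lambda^{-2}$. In (3), every eigenvalue $a$ on $S$ satisfies $a^{-2}=1$. For (4), choose a nontrivial irreducible $U\subset V$ with $G|_U$ of least order. Some element acts as $-1$ on $U$, and so trivially on $U^2$. By minimality $U^2\subset V^G$, and (3) applies.
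\end{proof}

We use this lemma constantly, often without reference. The next one serves both to prove smoothness and to find smooth subspaces.

\begin{lemma}\label{lem:test}
A form $K(y)+\sum_{i=1}^kx_i^2\ell_i(y)$ is smooth if and only if the linear forms $\ell_i$ are independent and $K$ is smooth on $\bigcap_{i\in I}\{\ell_i=0\}$ for every $I\subset\{1,\dots,k\}$, including $I=\emptyset$.

Suppose this holds and the $\ell_i$ are coordinates on the $y$-space. Then each $\ell_i^3$ has a nonzero coefficient $c_i$ in $K$. The symmetries that preserve the $y$-space and permute the $x_i$-axes preserve $\sum(x_i^2\ell_i+c_i\ell_i^3)$, which is equivalent to the Fermat form.
\end{lemma}

\begin{proof}
A singular point is a nonzero solution of $x_i\ell_i(y)=0$, $dK_y=-\sum x_i^2\ell_i$. A solution with $y=0$ amounts to a linear relation among the $\ell_i$. A solution with $y\neq0$ amounts to a singular point on the subspace given by $I=\{i: x_i\ne0\}$. For the second part, use smoothness on the coordinate axes, which the symmetries permute.
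\end{proof}

\begin{lemma}\label{lem:four}
Let $N=4$ and let $G$ be an abelian $2$-group. The weights, counted with multiplicity, are of one of two types.
\begin{enumerate}
\item[(a)] All have order at most $2$, and any two nontrivial ones generate all of them.
\item[(b)] They are $1,\lambda^2,\lambda,\kappa$, where $\lambda$ has order $4$ and $\kappa=1$, $\kappa=\lambda^{-1}$ or $\kappa^{-2}=\lambda$.
\end{enumerate}
In both types, two distinct nontrivial weights with equal squares generate a group of order $4$ containing all weights.
\end{lemma}

\begin{proof}
If $\epsilon,\eta$ have order $2$, then $[\epsilon,\eta]^2\subset V_1+V_{\epsilon\eta}$ accounts for the other two weights, so the type is (a). If some weight has order at least $4$, then $1,\lambda^2,\lambda$ occur for some $\lambda$ of order $4$, and the remaining weight $\kappa$ does not have order $2$. If $\kappa$ has order $4$, then $\kappa^2=\lambda^2$, and $\dim[\lambda,\kappa]^2\ge2$ gives $\lambda\kappa=1$. If its order is larger, then $\kappa^{-2}=\lambda$.
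\end{proof}

Let $G$ be a $2$-group and $U\subset V$ an irreducible submodule of dimension $2$. Then $U={\rm Ind}_H^G\nu$ for a subgroup $H$ of index $2$. The image of $G$ in $\PGL(U)$ is dihedral, of order $2m(U)$ say. We call $U$ \emph{small} if $m(U)=2$ and \emph{large} otherwise.

\begin{lemma}\label{lem:two}
\begin{enumerate}
\item If $U$ is small, then $U^2$ is a sum of two or three distinct characters with equal squares. If one of them is trivial, then $G|_U\cong D_8$. Any two of them, $\alpha$ and $\beta$, correspond to the forms $x_1^2\pm x_2^2$ in suitable coordinates. One can then take $H=\ker(\alpha/\beta)$ and $\nu^{-2}=\alpha|_H$.
\item If $U$ is large, then $U^2$ is an irreducible module $U'={\rm Ind}_H^G\nu^{-2}$ with $m(U')=m(U)/2$, possibly plus one character. If $G|_{U'}\cong D_8$, then $G|_U$ lies in $G(4,1)$ or $G(8,4)$ in a suitable monomial basis.
\end{enumerate}
In both cases $\nu^n=1$ implies $G|_U\into G(n,1)$.
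\end{lemma}

\begin{proof}
The module $\Sym^2U^*$ is ${\rm Ind}_H^G\nu^{-2}$ plus a character, and $\dim U^2\ge2$. If $U$ is small, it splits into three characters whose ratios are the nontrivial characters of the projective image. Two of the corresponding quadratic forms have no common factor, so their span is generated by two squares, which $G$ permutes up to scalars. If one character is trivial, then $U$ is orthogonal and $G|_U\cong D_8$.

If $U$ is large with monomial basis $e_1,e_2$, then $U'$ has basis $e_1^2,e_2^2$, and the matrix entries are raised to the power $-2$. A monomial $D_8$ is $G(2,1)$ or $G(4,4)$ after rescaling the basis, which gives (2).
\end{proof}

\section{Examples and reduction}

\subsection{Forms in at most seven variables}\label{ss:known}
Consider the smooth forms
\begin{gather*}
\sF_n=x_1^3+\dots+x_n^3,\qquad \sH=\sF_3+3(\sqrt3-1)x_1x_2x_3,\qquad \sS_n=\sF_{n+1}|_{\sum x_i=0}\quad(n\text{ even}),\\
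\sT_n=x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^3,\qquad \sK_n=x_1^2x_2+\dots+x_{n-1}^2x_n+x_n^2x_1.
\end{gather*}
For $j=12,14,\dots,18$, example $(j)$ of \cite[Subsection 4.1]{YYZ} has an equation $\sB_j+\sF_1$, where $\sB_j$ has six variables. Sums of these forms are always taken in disjoint variables. We call the following $17$ forms \emph{basic}. Their groups can be read off from \cite[Lemma 3.12, Subsection 4.1, Remark 5.2]{YYZ}.
\begin{center}
\begin{tabular}{ll}
\hline
$K$&$G_K$\\
\hline
$\sF_1$, $\sH$&$C_3$, $H_{108}$\\
$\sT_n$ $(4\le n\le7)$&$C_3\times C_{2^{n-1}}$\\
$\sS_4$, $\sS_6$&$C_3\times S_5$, $C_3\times S_7$\\
$\sK_5$, $\sK_6$, $\sK_7$&$C_3\times\PSL(2,11)$, $C_{63}\rtimes C_6$, $C_3\times(C_{43}\rtimes C_7)$\\
$\sB_{12}$, $\sB_{14}$, $\sB_{15}$&$C_3.M_{10}$, $C_3\times G(8,4)$, $C_3\times\PGL(2,7)$\\
$\sB_{16}$, $\sB_{17}$, $\sB_{18}$&$C_3.A_7$, $C_3\times\GL(2,3)$, $H_{648}$\\
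\hline
\end{tabular}
\end{center}
By Harrison's theorem \cite{Ha75}, the subspaces on which a smooth cubic form splits into unpartitionable summands are unique. So if the inequivalent summands $K_j$ of $F$ occur $k_j$ times, then
\begin{equation}\label{eq:wr}
G_F=\prod_jG_{K_j}\wr S_{k_j}.
\end{equation}
Basic forms are unpartitionable, since their groups have no noncyclic elementary abelian normal $3$-subgroup. A sum of basic forms is called \emph{standard}. The known classifications can be stated as follows.

\begin{theorem}[{\cite[Section 9.5]{Do12}, \cite[Theorem 1.1]{WY20}, \cite[Theorems 1.1, 1.2 and Lemma 3.12]{YYZ}}]\label{thm:known}
Let $K$ be a smooth cubic form in $n$ variables. If $n\le3$, then $G_K$ is conjugate to a subgroup of $G_{\sF_n}$ or $G_{\sH}$. If $4\le n\le7$, then $\Aut(X_K)\into\Aut(X_{K'})$ for a standard form $K'$ in $n$ variables.
\end{theorem}

In particular, $G_K/O(G_K)$ embeds in $C_2$ for $n=2$ and in $C_4$ for $n=3$. For $n=4$, every $2$-subgroup of $G_K$ embeds in $C_8$ or $D_8$.

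\subsection{Examples}\label{ss:ex}
We give smooth forms $F_i$ in eight variables with $\Gamma_i\subset\Aut(X_{F_i})$.

\medskip
\noindent(1)--(25). There are $25$ standard forms in eight variables. In order, they are
\begin{gather*}
\sF_8,\ \ \sH+\sF_5,\ \ \sH+\sH+\sF_2,\ \ \sT_4+\sF_4,\ \ \sS_4+\sF_4,\ \ \sT_4+\sH+\sF_1,\ \ \sS_4+\sH+\sF_1,\\
\sT_4+\sT_4,\ \ \sS_4+\sS_4,\ \ \sT_4+\sS_4,\ \ \sT_5+\sF_3,\ \ \sK_5+\sF_3,\ \ \sT_5+\sH,\ \ \sK_5+\sH,\\
K+\sF_2\ \ (K=\sT_6,\sK_6,\sB_{12},\sS_6,\sB_{14},\dots,\sB_{18}),\qquad \sT_7+\sF_1,\ \ \sK_7+\sF_1.
\end{gather*}
Here $\Gamma_i=G_{F_i}/\mu_3$ is given by \eqref{eq:wr}.

\medskip
\noindent(26)--(28). Take $\sS_8$ with its permutation symmetries, and $\sK_8$ and $\sT_8$ with their monomial symmetries.

\medskip
\noindent(29), (30). Put $A=(x_5^2+x_6^2)x_7+x_5x_6x_8+x_7^2x_8+x_8^3$ and
\begin{align*}
F_{29}&=x_1^2x_3+x_2^2x_4+x_3^2x_5+x_4^2x_6+A,\\
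F_{30}&=x_1^2x_3+x_2^2x_4+(x_3^2+x_4^2)x_5+x_3x_4x_6+A.
\end{align*}
Note that $4(u^2+v^2)\ell+4uv\ell'=(u+v)^2(2\ell+\ell')+(u-v)^2(2\ell-\ell')$. By Lemma \ref{lem:test}, $A$ is smooth, and it is smooth on each of $x_5=0$, $x_6=0$, $x_6=\pm2x_5$ and $x_5=x_6=0$. Two further applications of the lemma show that $F_{29}$ and $F_{30}$ are smooth.

The group $\Gamma_{29}=G(16,4)$ acts on $F_{29}$ by
\[
\Diag(a,b)\mapsto\Diag(a,b,a^{-2},b^{-2},a^4,a^{-4},a^8,1),\qquad\tau\mapsto(12)(34)(56).
\]
The group $\Gamma_{30}=\langle\Diag(\xi_{16},\xi_{16}^5),\Diag(1,-1),\tau\rangle$ acts on $F_{30}$ by the same rule for diagonal matrices and by $\tau\mapsto(12)(34)$.

\medskip
For the next three examples we need an observation. Let $f(w_1,w_2)$ be a smooth cubic form, and let $\ell_1,\ell_2,\ell_3$ be pairwise independent linear forms in $w_1,w_2$ not dividing $f$. By Lemma \ref{lem:test},
\begin{equation}\label{eq:B}
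c\,t_1t_2t_3+t_1^2\ell_1+t_2^2\ell_2+t_3^2\ell_3+f
\end{equation}
is smooth on every subspace given by the vanishing of one or more $t_j$. By Bertini's theorem it is then smooth for general $c$. Let $B$ be this form for $f=w_1^3+w_2^3$, $\ell_j=\xi_3^jw_1+2\xi_3^{-j}w_2$ and general $c$. For $h\in G(4,2)$, let $\alpha(h),\beta(h)=\pm1$ be the factors by which $h$ multiplies $x_1^2+x_2^2$ and $x_1^2-x_2^2$.

\medskip
\noindent(31). Put $F_{31}=(x_1^2+x_2^2)t_1+(x_1^2-x_2^2)t_2+x_3^2t_3+B$ and
\[
\Gamma_{31}=\{(h,s)\in G(4,2)\times\C^*: s^2=\alpha(h)\beta(h)\}.
\]
The group acts on $(x_1,x_2)$ by $h$ and on $x_3,t_1,t_2,t_3$ by $s,\alpha,\beta,\alpha\beta$. On $t_2=\pm t_1$ the form $B$ becomes $t_1^2(\pm ct_3-\ell_3)+t_3^2\ell_3+f$. For general $c$ this is smooth, and smooth on $t_3=0$. So $F_{31}$ is smooth by Lemma \ref{lem:test}.

\medskip
\noindent(32). Put $F_{32}=(x_1^2+x_2^2)t_1+(x_1^2-x_2^2)t_3+C$, where $b,c$ are general and
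\[
C=c\,u_1u_2t_1+(u_1^2-u_2^2)t_2+t_1t_2t_3+w(u_1^2+u_2^2+t_1^2+t_2^2+t_3^2)+bw^3.
\]
Let $\epsilon(g)$ be the product of the nonzero entries of $g\in G(2,1)$, and put
\[
\Gamma_{32}=\{(g,h)\in G(2,1)\times G(4,2):\alpha(h)=\epsilon(g),\ \beta(h)=\det g\}.
\]
It acts on $u$ by $g$, on $x$ by $h$, and on $t_1,t_2,t_3$ by $\alpha,\alpha\beta,\beta$.

By Bertini's theorem a singular point of $C$ has $w=0$. The $t_3$-derivative gives $t_1t_2=0$, and the derivatives in $u_1,u_2,t_1,t_2$ then give $u_1=u_2=t_1t_3=t_2t_3=0$. The $w$-derivative shows that the point is zero. So $C$ is smooth. On $t_3=\pm t_1$ it has the shape \eqref{eq:B}, with $f=wt_2^2+bw^3$ and linear forms $w+t_2$, $w-t_2$, $2w\pm t_2$. So $C$ is smooth there and on $t_1=t_3=0$, and $F_{32}$ is smooth.

\medskip
\noindent(33). The form $F_{33}=x_1^2t_1+x_2^2t_2+x_3^2t_3+B$ is smooth by Lemma \ref{lem:test}. The group $\Gamma_{33}$ is generated by two kinds of substitutions. The first are $(x_j,t_j)\mapsto(a_jx_j,a_j^2t_j)$ with $a_j^4=(a_1a_2a_3)^2=1$. The second is the cyclic shift of the $x_j$ and $t_j$, combined with $(w_1,w_2)\mapsto(\xi_3w_1,\xi_3^{-1}w_2)$.

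\medskip
\noindent(34). Let $q_1=u_1^2-u_2^2$, $q_2=\xi_4(u_1^2+u_2^2)$ and $q_3=2u_1u_2$, so that $\sum q_j^2=0$. Put
\[
F_{34}=\sum_{j=1}^3(q_jt_j+t_j^2y_j+y_j^3).
\]
Let $\Gamma_{34}\subset\GL(2,\C)$ be the group of order $96$ that permutes the $q_j$ up to sign. It acts on the $t_j$ by the same signed permutations and on the $y_j$ by permutations. The stabilizer of $q_1q_2q_3$ is $\GL(2,3)$, and $\Gamma_{34}=\langle\xi_4\rangle\cdot\GL(2,3)$.

A singular point of $F_{34}$ has $u\ne0$, since $\sum(t_j^2y_j+y_j^3)$ is smooth. It satisfies $q_j=-2t_jy_j$, $t_j^2=-3y_j^2$ and $\sum t_jdq_j=0$. The first and last equations show that $t$ is a nonzero multiple of $q(u)$. Hence the $y_j$ with $t_j\neq0$ are equal, and so are the nonzero $t_j^2$. This contradicts $\sum t_j^2=0$.

\medskip
\noindent(35). Let $\Gamma_{35}=C_2.S_5$ act on $W=\{y\in\C^5:\sum y_i=0\}$ by permutations. Let $U$ be an extension to $\Gamma_{35}$ of the $\SL(2,5)$-module $\Sym^3\C^2$. Lifts of disjoint transpositions anticommute on $U$. So a lift $s$ of a transposition has trace $0$ on $U$ and trace $2$ on $\Sym^2U^*$. Under $A_5$ the latter module is the sum of $W$ and the two modules of dimension $3$, which $s$ interchanges. Hence there is an equivariant embedding $y\mapsto Q_y$ of $W$ in $\Sym^2U^*$. With $p_k=\sum y_i^k$, put
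\[
F_{35}(x,y)=Q_y(x)+p_3(y).
\]
The symmetroid $D(y)=\det Q_y=0$ appears in Dolgachev's work \cite{Do18}.

\begin{lemma}
The form $F_{35}$ is smooth.
\end{lemma}

\begin{proof}
As an $A_5$-invariant quartic, $D$ is a combination of $p_4$ and $p_2^2$. An element $r$ of order $3$ has eigenvalues $1,1,\xi_3,\xi_3^2$ on $U$. So $U$ is the sum of the two non-real $\SL(2,3)$-modules of dimension $2$, and it is irreducible under the preimage of $S_4$. Hence $D(4,-1,-1,-1,-1)\ne0$.

Let $r,s$ lift $(123),(45)$. A lift of $(12)$ swaps the $\xi_3$- and $\xi_3^2$-eigenlines of $r$ and anticommutes with $s$, so $s$ has opposite signs on them. Thus a quadratic form fixed by $r$ and $s$ is degenerate, and $D(2,2,2,-3,-3)=0$. Therefore $D$ is a nonzero multiple of $30p_4-7p_2^2$.

At a singular point of the curve $p_3=D=0$ in $\mathbb P(W)$, the coordinates are roots of one cubic polynomial, so they take at most three values. Up to order and scaling, the points of $W$ with this property and $p_3=0$ are
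\[
(0,0,0,1,-1),\quad(1,1,-1,-1,0),\quad(1,1,1,a,b),\quad(a',a',b',b',-2),
\]
where $a+b=-3$, $ab=8/3$, $a'+b'=1$ and $a'b'=-1$. There $p_4/p_2^2$ equals $\frac12,\frac14,\frac1{20},\frac3{10}$, never $\frac7{30}$. So the curve is smooth.

Let $(x,y)$ be a singular point of $F_{35}$. Then $x\neq0$ lies in the kernel of $Q_y$, and $dp_3$ at $y$ is the linear form $y'\mapsto-Q_{y'}(x)$. Hence $p_3(y)=D(y)=0$, and $dD_y$ is a multiple of this linear form. So $y=0$, and $x$ is a base point of the quadrics $Q_{y'}$.

An element of order $5$ has eigencoordinates $x_j$ on $U$ and $z_j$ on $W$ of weight $\xi_5^{(-2)^j}$, for $j\in\mathbb Z/4$. In these, $Q=\sum(a_jx_j^2z_{j+1}+b_jx_jx_{j+1}z_j)$. Its normalizer permutes the indices cyclically, so the $a_j$ are all zero or all nonzero. In the first case $D$ would be a square, which it is not. In the second, $x_{j+1}=0$ implies $x_j=0$ on the base locus, so this locus misses the coordinate hyperplanes. It is therefore finite, with at most $8$ points, and $C_5$ acts freely on it. If nonempty, it is an $A_5$-orbit of five points. This is impossible, since $\SL(2,3)$ has no eigenvector in $U$.
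\end{proof}

\subsection{Reduction to the examples}
The first step of the next proof, which extracts Klein forms from $F$, follows an idea of Zheng \cite[Section 4]{Zh22}.

\begin{lemma}\label{lem:odd}
Let $F$ be smooth and $N\in\{6,8\}$. Suppose that $G_F$ has a non-scalar abelian normal subgroup of odd order. Then one of the following holds:
\begin{enumerate}
\item $G_F$ preserves a partitionable smooth form;
\item $G_F$ is conjugate into the group $C_{2^N-1}\rtimes C_N$ of monomial symmetries of $\sK_N$;
\item $N=6$ and $G_F\into C_3\wr S_6$, or $N=8$ and $G_F/\mu_3\into S_5\times C_8$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\supset\mu_3$ be such a subgroup. The map $\lambda\mapsto\lambda^{-2}$ permutes the weights of $A$, preserves their multiplicities and commutes with $G_F$.

Suppose first that all weights with $\lambda^3\ne1$ have multiplicity one. Keep in $F$ only the restrictions to the $V_\lambda$ with $\lambda^3=1$, and the monomials $x_\lambda^2x_{\lambda^{-2}}$ for the other weights. These monomials have nonzero coefficients. The result is a smooth $G_F$-invariant form with one summand for each cycle of weights. If there are several cycles we get (1), and otherwise (2).

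In general, choose $A$ so that $A/\mu_3$ is a minimal normal subgroup of $G_F/\mu_3$. We may assume that some cycle has length $k>1$ and multiplicity at least $2$. Then $k\in\{3,4\}$. For $k=3$ its weights have order $9$, which is impossible if $N=8$, because then $A\cong\mu_3\times A/\mu_3$. So $N=2k$, the group $A$ is $C_9$ or $C_{15}$, and $V=\bigoplus_{j\in\mathbb Z/k}U_j$ for weight planes $U_j$ with $U_j^2=U_{j+1}$.

Let $C$ be the centralizer of $A$. An element of $C$ that is scalar on one $U_j$ is scalar on all of them and lies in $A$. So $C/A$ acts faithfully on each $\mathbb P(U_j)$. It preserves the pair of ramification points of the squaring map $\mathbb P(U_0)\to\mathbb P(U_1)$, and it does not contain the covering involution. Thus it has a cyclic subgroup of odd order and index at most $2$. If this subgroup is nontrivial, its preimage $O(C)$ is an abelian normal subgroup of $G_F$ with distinct weights, and the previous case applies.

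Otherwise $C=A\times Z$ with $|Z|\le2$, and $G_F/C\into C_k$. For $N=8$ we get $G_F/\mu_3=C_5\rtimes P$, where $P$ is cyclic of order at most $8$ or has $Z$ as a direct factor. This group embeds in $(C_5\rtimes C_4)\times C_8$. For $N=6$ we get $G_F=Z\times P$ with $P\into C_9\rtimes C_3$. Hence $G_F\into C_6\wr C_3\into C_3\wr S_6$.
\end{proof}

For six variables we need $G_K$ itself, whose structure is not determined by $\Aut(X_K)$.

\begin{lemma}\label{lem:six}
If $K$ is a smooth cubic form in six variables, then $G_K\into G_{K'}$ for a standard form $K'$ in six variables.
\end{lemma}

\begin{proof}
Put $G=G_K$ and $\bar G=G/\mu_3$. Since $G$ acts faithfully on the fivefold $K+\sF_1=0$, it embeds in the automorphism group of a standard fivefold. If the equation of that fivefold has exactly one summand $\sF_1$, this group is some $G_{K'}$. In all other cases its Sylow $2$-subgroups are abelian or embed in $C_4\times D_8$. So we may assume that $G$ does not contain $Q_8$.

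If $G$ preserves a partitionable smooth form, the claim follows from \eqref{eq:wr}, Theorem \ref{thm:known} and (2.1). By Lemma \ref{lem:odd} we may thus assume that all abelian normal subgroups of odd order are scalar.

\emph{Case 1: $O(\bar G)\ne1$.} The preimage $P$ of a minimal normal subgroup of odd order is non-abelian with center $\mu_3$, hence extraspecial. Its faithful irreducible modules have dimension dividing $6$, so $|P|=27$. The group $G$ acts irreducibly on $P/\mu_3$ through a subgroup $J\subset\SL(2,3)$. Thus $P$ has exponent $3$, and $J$ is $C_4$ or contains $Q_8$.

The centralizer $C$ of $P$ acts faithfully on the plane fixed by a noncentral element of $P$, so $C\into\mu_3\times S_3$. Since $O_3(C)$ is scalar, $C=\mu_3\times Z$ with $|Z|\le2$. Also $G/PC\cong J$.

If $Z=1$, then $J=C_4$ and $G\cong H_{108}$. Suppose $Z\ne1$. The eigenspaces $V_\pm$ of its generator have dimension $3$, and $G/Z$ is faithful on $V_+$. Hence $G/Z\cong H_{108}$. A $2$-element $g$ of order $4$ modulo $Z$ has eigenvalues $1,-1,\eta$ on $V_+$, with $\eta^2=-1$. As $V_-$ is a twist of $V_+$, its eigenvalues on $V_-$ are $a,-a,a\eta$. If $a$ had order $8$, both $\eta$ and $-\eta$ would be eigenvalues of $g$ by Lemma \ref{lem:sq}(1), which is false. So $g^4=1$ and $G\cong H_{108}\times C_2$. In both cases $G\into G_{\sH+\sH}$.

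\emph{Case 2: $O(\bar G)=1$.} If $\bar G$ is a $2$-group, apply Theorem \ref{thm:known} and lift a Sylow subgroup. Otherwise, Theorem \ref{thm:known} and passage to quotients by normal subgroups of odd order embed $\bar G$ in $S_7$, $\PSL(2,11)$, $\PGL(2,7)$, $M_{10}$ or $\GL(2,3)$. The last group is excluded since $\bar G$ contains no $Q_8$. For the same reason, in $M_{10}$ the group $\bar G$ lies in $A_6\subset S_7$. So only the first three groups remain, and we are done if $G\cong\mu_3\times\bar G$.

Assume that the extension does not split. If $\bar G\supset A_6$, then $\bar G$ is $A_6,S_6,A_7$ or $S_7$. The only non-split central extensions of these by $C_3$ are $C_3.A_6\subset C_3.A_7=G_{\sB_{16}}$.

Otherwise there are two possibilities. Either $\bar G$ contains $A_5$, $\PSL(2,7)$ or $\PSL(2,11)$ with $2$-power index, or it is solvable. In the solvable case $O_2(\bar G)$ contains its centralizer and embeds in $D_8\times C_2$ or $D_{16}$. It is therefore $C_2^2$ or $C_2^3$, with quotient $C_3$ or $S_3$. In both cases the Sylow $3$-subgroup of $\bar G$ has order $3$. If its generator is conjugate to its inverse, then $H^2(\bar G,C_3)=0$. This leaves $\bar G=A_4$ or $A_4\times C_2$, and then $G\into C_2^3\rtimes C_9\into C_6\wr C_3\into G_{\sF_6}$.
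\end{proof}

\begin{proposition}\label{prop:part}
If $F$ is a partitionable smooth cubic form in eight variables, then $\Aut(X_F)\into\Gamma_i$ for some $i\le25$.
\end{proposition}

\begin{proof}
Suppose that no unpartitionable summand has six variables. By Theorem \ref{thm:known} and (2.1), the group of each summand embeds in that of a standard form in the same number of variables, by a map that is the identity on $\mu_3$. Now apply \eqref{eq:wr}. Otherwise $F=K+\sF_2$ with $K$ unpartitionable, so $\Aut(X_F)\cong G_K\times S_3$. By Lemma \ref{lem:six} this embeds in $G_{K'}\times S_3\subset\Aut(X_{K'+\sF_2})$.
\end{proof}

\section{Automorphism groups of cubic sixfolds}

Call a group \emph{listed} if it embeds in some $\Gamma_i$.

\begin{theorem}\label{thm:main}
A finite group acts faithfully on some smooth cubic sixfold if and only if it is listed. No $\Gamma_i$ embeds in $\Gamma_j$ for $j\ne i$. In particular $\Aut(X_{F_i})=\Gamma_i$ for all $i$.
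\end{theorem}

In this section $F$ is smooth and $G\subset G_F$. Except in Proposition \ref{prop:ab}, we have $N=8$.

\subsection{$2$-groups}

\begin{proposition}\label{prop:ab}
An abelian group $G$ of order $2^k$ and rank $r$ embeds in $G_F$ for some smooth cubic form $F$ in $N$ variables if and only if $k+r\le N$.
\end{proposition}

\begin{proof}
The group $\prod C_{2^{a_j}}$ preserves $\sum\sT_{a_j+1}$, which gives sufficiency. For necessity we use induction on $N$. Choose an involution $z\in G$ with $d=\dim V_-$ minimal. By Lemma \ref{lem:sq}(3), the kernel of $G$ on $V_+$ is $\langle z\rangle$. If $d\ge2$, or if $G/\langle z\rangle$ has rank $r$, apply the induction hypothesis to $V_+$.

Otherwise $G=\langle z\rangle\times B$ and $F=K(y)+x^2\ell(y)$. The character of $B$ on $\ell$ is a square, so all involutions of $B$ fix $\ell$. Hence $B$ is faithful on $\{\ell=0\}\subset V_+$, where $K$ is smooth by Lemma \ref{lem:test}. This gives $(k-1)+(r-1)\le N-2$.
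\end{proof}

\begin{theorem}\label{thm:2}
If $G$ is a $2$-group, then $G$ is listed.
\end{theorem}

\begin{proof}
The groups
\[
D_8\times D_8\subset S_8,\quad D_8\times C_8,\quad G(8,1),\quad G(4,1)\times C_2,\quad G(8,4)\times C_2
\]
are listed, being contained in $\Gamma_1,\Gamma_4,\Gamma_8,\Gamma_3,\Gamma_{19}$. If $G$ is abelian, the previous proof embeds it in the group of $\sT_8$ or of a partitionable form. So it is cyclic of order at most $128$, or Proposition \ref{prop:part} applies.

All non-abelian groups of order at most $16$ are listed. Indeed, $D_{16}$, $QD_{16}$, $Q_{16}$ and $Q_8\times C_2$ lie in $G(8,4)\times C_2$. The modular group of order $16$ and $G(4,2)$ lie in $G(4,1)$. The groups $D_8\times C_2$, $C_4\rtimes C_4$ and $C_2^2\rtimes C_4$ lie in $D_8\times C_4$.

So let $G$ be non-abelian with $|G|\ge32$. Let $L=V^{[G,G]}\neq0$ be the sum of the weight spaces; $F$ is smooth on $L$. Below, $U$ and $U_j$ are irreducible of dimension $2$, except in Case 6. We use Lemma \ref{lem:two} and its notation. Note that a constituent with minimal $m(U)$ is small.

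\medskip
\emph{Case 1: $V=U\oplus L$ and $U^2$ has two weights $\alpha,\beta$.} Put $\theta=\alpha/\beta$ and $\sigma=\alpha^{-2}$. Let $S$ be the orthogonal complement of $U^2$ in $L$. By Lemma \ref{lem:test}, $F$ is smooth on $S$, so $S$ has type (a) or (b) of Lemma \ref{lem:four}. We have $G\subset G|_U\times G|_S$.

\emph{(i) $\sigma=1$.} If $\alpha$ or $\beta$ is trivial, then $G\into D_8\times G|_S$ is listed. Otherwise $G|_U\subset G(4,2)$. In type (a), the weights of $L$ generate an elementary abelian group, of rank at most $3$ by Proposition \ref{prop:ab}. So $G\into G|_U\times C_2$.

In type (b) we have $\dim V_1\le2$. If $\lambda^2\ne\theta$, then $[\alpha,\beta,\lambda^2]^2\subset V_1$, which is impossible. So $\lambda^2=\theta$. Now $[\alpha,\beta,\lambda]^2\subset V_1+V_\theta$ forces $\kappa=1$. Thus $g\mapsto(g|_U,\lambda(g))$ embeds $G$ in $\Gamma_{31}$.

\emph{(ii) $\sigma\neq1,\theta$.} The square of $[\alpha,\beta]$ gives at least two weights of $S$ in $\{\sigma,\sigma\theta\}$. By Lemma \ref{lem:four} they generate all weights of $S$, and either $\sigma^2=1$ or $\sigma^2=\theta$. So $G$ is faithful on $U$ and $\nu^8=1$. Hence $G\into G(8,1)$.

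\emph{(iii) $\sigma=\theta$.} Here $\nu^4=1$ and $\sigma$ is a weight of $S$. In type (a) this gives $G\into G(4,1)\times C_2$. In type (b) we have $\lambda^2=\sigma$, so all weights of $[\alpha,\beta,\lambda]^2$ have order at most $2$. Hence $\kappa=1$. As $(\lambda/\alpha)^2=1$, again $G\into G(4,1)\times C_2$.

\medskip
\emph{Case 2: $V=U\oplus L$ and $U^2$ has three weights $\alpha,\beta,\gamma$.} Put $\sigma=\alpha^{-2}$. All weights of $(U^2)^2$ have square $\sigma^2$. If $\sigma\neq1$, they differ from $\alpha,\beta,\gamma$, so $L=U^2\oplus(U^2)^2$. Since $V_1\ne0$ we get $\sigma^2=1$, and $G=G|_U\into G(8,1)$.

Let $\sigma=1$. The kernel of $G$ on $L$ has order $2$, and $G|_L$ is not cyclic. By Proposition \ref{prop:ab}, $G|_L$ is $C_8\times C_2$ or $C_4^2$. Suppose that its three characters $\epsilon_j$ of order $2$ are all weights. Then the weights are $1,\epsilon_1,\epsilon_2,\epsilon_3,\lambda,\kappa$, with $\lambda^2=\epsilon_3$ say and $\kappa\notin\langle\epsilon_1,\lambda\rangle$. But then $[\epsilon_1,\epsilon_2,\lambda]^2\subset V_1+V_{\epsilon_3}$ is too small.

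So we may take $\alpha=1$, and $\beta\gamma$ is not a weight. Thus $G|_U\cong D_8$ and $\dim V_1\ge2$. If $G|_L\cong C_8\times C_2$, then $G\into D_8\times C_8$. Otherwise the weights are $1,1,\beta,\gamma,\lambda,\kappa$ with $\lambda^2=\beta$ and $\kappa^2=\gamma$. Then $(U+[\lambda,\kappa])^2\subset U^2$, a contradiction.

\medskip
\emph{Case 3: $V=U_1\oplus U_2\oplus L$ with $U_2$ large.} Here $U_1=U_2'$ is small. Suppose that $U_1^2$ has two nontrivial weights. By Lemma \ref{lem:four}, $G$ is faithful on $U_2$ and $G|_L$ has order $4$. So $G|_{U_1}$ has order at most $16$. Use the monomial bases of $U_2$ and $U_2'$.

If the diagonal subgroup of $G|_{U_1}$ has exponent at most $4$, then $G\into G(8,1)$. Otherwise it is generated by $\Diag(\xi_8,-\xi_8)$. Multiplying an antidiagonal element by a suitable power of this matrix gives an involution, which is $\tau$ after rescaling. Hence $G\into\Gamma_{30}$.

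In the remaining case $U_1^2$ has dimension $2$ and contains the trivial weight. So $G|_{U_2}$ lies in $G(4,1)$ or $G(8,4)$. The space $U_1+L$ contains its square. By Lemma \ref{lem:test}, $F$ is smooth on the plane orthogonal to $U_1^2$ in $L$. Thus $G\into G|_{U_2}\times C_2$.

\medskip
\emph{Case 4: $V=U_1\oplus U_2\oplus L$ with both $U_j$ small.} From $U_j^2\subset L$ we get $U_1U_2\subset L$. So $(U_1+U_2)^2=L$ and $G\subset G|_{U_1}\times G|_{U_2}$. If both $U_j^2$ contain the trivial weight, then $G\into D_8\times D_8$.

Assume that $U_2^2$ does not. By Lemma \ref{lem:four}, $G|_L$ has order $4$, so the kernel $M$ of $G$ on $L$ has order at least $8$. It induces a group of order at most $4$ on $U_j$, and of order at most $2$ if $\dim U_j^2=3$. If $U_1U_2\neq0$, then $U_1^*$ is a twist of $U_2$ by a weight of $L$, and $M$ is faithful on $U_2$. This is impossible, so $U_1U_2=0$ and $L=U_1^2+U_2^2$. In particular $V_1$ is a line in $U_1^2$.

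If $\dim U_1^2=2$, then as in Case 3 the form is smooth on the plane orthogonal to $U_1^2$ in $L$. That plane has no invariant vector, contrary to Lemma \ref{lem:sq}(4). So $U_1^2$ has weights $1,\epsilon_1,\epsilon_2$, and the last weight of $L$ is $\epsilon_1\epsilon_2$. Since $|M|\ge8$, the space $U_2^2$ has just two weights, namely $\epsilon_1\epsilon_2$ and, say, $\epsilon_1$. Choose coordinates in which $u_1^2\pm u_2^2$ correspond to $1,\epsilon_2$ on $U_1$, and $x_1^2\pm x_2^2$ correspond to $\epsilon_1,\epsilon_1\epsilon_2$ on $U_2$. Then $G\subset\Gamma_{32}$.

\medskip
\emph{Case 5: $V=U_1\oplus U_2\oplus U_3\oplus L$ with $m(U_1)\le m(U_2)\le m(U_3)$.} Each small $U_j$ has $U_j^2=L$ and $G|_{U_j}\cong D_8$. If $U_2$ is small, then $(U_1+U_2)^2=U_3+L$, so $G\into D_8\times D_8$.

Otherwise $U_2'=U_1$, and $G|_{U_2}$ lies in $G(4,1)$ or $G(8,4)$. If $U_3'=U_2$, then $G=G|_{U_3}$ lies in $G(8,1)$ or $G(16,4)$. Let $U_3'=U_1$. We are done if $G$ is faithful on $U_2$ or $U_3$.

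If it is not, the two kernels contain central involutions with $V_-=U_3$ and $V_-=U_2$. Hence $U_2U_3=0$, so $U_2^2+U_3^2=U_1+L$ and both squares have dimension $3$. The kernel of $G$ on $U_1$ then acts by $\pm1$ on $U_2$ and on $U_3$. So $G|_{U_1}\cong D_8$ is the projective image for both modules. An element of order $4$ on $U_1$ is thus diagonal in both monomial bases, and the squares of either basis span its two eigenlines in $U_1$. We obtain nonzero $u\in U_2$ and $v\in U_3$ with $\dim(\C u+\C v)^2=1$, a contradiction.

\medskip
\emph{Case 6: $V$ has an irreducible submodule $U$ of dimension $4$.} Some element acts as $-1$ on $U$, so $U^2=U^\perp$ is its fixed space. Since $V_1\ne0$, the module $U$ is orthogonal. The group induced on $U^2$ has order at most $8$. So the kernel $M$ on $U^2$ is elementary abelian of order at least $4$, and it has two or four weight spaces in $U$.

With four, $G\into C_2\wr S_4\subset S_8$. With two, the stabilizer of one of them induces on it an irreducible orthogonal group of order at most $2\cdot4$. Then $G\into D_8\wr C_2\subset S_8$.
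\end{proof}

\subsection{Groups with a self-centralizing normal $2$-subgroup}

\begin{theorem}\label{thm:constr}
Suppose that $Q=O_2(G)$ contains its centralizer and $G\ne Q$. Then $G$ embeds in $S_8$, $S_4\times C_8$, $\GL(2,3)\times C_2$, $\Gamma_{33}$ or $\Gamma_{34}$. In particular $G$ is listed.
\end{theorem}

\begin{proof}
We have $O(G)=1$, so a homomorphism from $G$ with kernel of odd order is injective. Put $G_1=O^2(G)$ and $R=[Q,G_1]\subset G_1$. For $x$ of odd order, $[[Q,x],x]=[Q,x]$. Hence $[R,G_1]=R$, and the centralizer of $R$ is a $2$-group.

In this proof, weights are those of $R$ unless another group is named. Write
\[
V=V^R\oplus T\oplus Y,
\]
where $T$ is the sum of the weight spaces of order $2$. Let $\Omega$ be the set of these weights. Both $V^R$ and $T$ are nonzero. The group $G_1$ fixes no nontrivial character of $R$ and has no subgroup of index $2$. So every $G_1$-orbit of nontrivial weights has at least three elements and has product $1$.

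Call three elements of $\Omega$ with product $1$ a \emph{line}. If two elements of $\Omega$ lie on no line, then $\dim V^R\ge2$.

\medskip
\emph{Case 1: $\Omega$ contains no line.} Then $|\Omega|\ge4$ and $T^2\subset V^R$, so $\dim T=\dim V^R=4$. By Lemma \ref{lem:test}, $G$ preserves a Fermat form, so $G\into S_8$.

\medskip
\emph{Case 2: $|\Omega|=7$.} Any two weights lie on a line, so $R\cong C_2^3$. The monomials of $F$ are exactly $w^3$, the $wx_i^2$, and the seven products along lines. Its diagonal symmetries form $\mu_3\times R$, so $G/R\into\GL(3,2)$.

Suppose $7\nmid|G|$. Then $G/R\into S_4$, the orbits of $G_1$ have sizes $3$ and $4$, and $G_1/R\cong A_4$. Its four-subgroup lies in $Q/R$ and is not centralized by $G_1$, contrary to $[Q,G_1]=R$.

So $G$ has an element of order $7$. After rescaling, it permutes the $x_i$ cyclically. Then the $wx_i^2$ have equal coefficients, and so do the seven products. Hence $F$ is invariant under the permutation group $\GL(3,2)$, and $G\into C_2^3\rtimes\GL(3,2)\subset S_8$.

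\medskip
\emph{Case 3: $4\le|\Omega|\le6$ and $\Omega$ contains a line.} We claim that $\Omega$ is the union of two disjoint lines. This is clear if there are two orbits. If there is one, each point lies on the same number $r$ of lines, where $1\le r\le(|\Omega|-1)/2$ and $3$ divides $r|\Omega|$. So $|\Omega|=6$. If $r=2$, then $\Omega$ generates $C_2^3$, and $G_1$ fixes the seventh nontrivial element. So $r=1$, which proves the claim.

Thus $\dim V^R=2$ and
\[
F=K(w_1,w_2)+\sum t_j^2\ell_j+\sum s_j^2\ell_j'+ct_1t_2t_3+c's_1s_2s_3,
\]
where $cc'\ne0$ by Lemma \ref{lem:sq}(1). The stabilizer of the first line is transitive on it, so the $\ell_j$ are all proportional or pairwise independent. Either way, an element acting diagonally on the $t_j$ multiplies all $\ell_j$ by one factor, and so multiplies all $t_j^2$ by one factor. Hence the projective image of this stabilizer on the $t$-space is $A_4$ or $S_4$. The same holds for the $s$-space.

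We obtain a map $G\to S_4\wr C_2$. Its kernel acts on each of the two spaces by cube roots of unity. Since $V^R\subset T^2$, the kernel is a $3$-group. So $G\into S_8$.

\medskip
From now on $\Omega$ is a line, and its weights have a common multiplicity $1$ or $2$. For multiplicity $2$ we have $\dim V^R=2$ and $Y=0$. For multiplicity $1$ we write
\[
F|_{V^R+T}=K(y)+t_1^2\ell_1+t_2^2\ell_2+t_3^2\ell_3+c\,t_1t_2t_3.
\]
This form and $K+t_1^2\ell_1$ are smooth by Lemma \ref{lem:sq}(2). So $K$ is smooth on $\ell_1=0$.

\medskip
\emph{Case 4: $Y=0$.} Here $R\cong C_2^2$, its centralizer is $Q$, and $G/Q$ is $C_3$ or $S_3$. For $x$ of order $3$ we have $Q=R\times P_0$, where $P_0$ is the centralizer of $x$ in $Q$. Hence $G_1=R\langle x\rangle\cong A_4$ has centralizer $P_0$, and $G/P_0\into S_4$.

A Sylow $2$-subgroup $P$ of the normalizer of $\langle x\rangle$ is a complement to $G_1$. It contains $P_0$ with index at most $2$, and it stabilizes a weight space $T_1\subset T$. It suffices to find a homomorphism from $P$ to $C_8$ or $D_8$ that is injective on $P_0$. Then $G$ embeds in $S_4\times C_8$ or in $S_4\times D_8\subset S_8$.

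If $\dim T=6$, use the action on $V^R+T_1$, a four-dimensional space on which $F$ is smooth. If $\dim T=3$, then $P_0$ acts on $T$ by scalars. For $c\neq0$ these are trivial, and we use the four-dimensional space $\{\ell_1=0\}\subset V^R$.

Let $c=0$. Then $V^R=T^2\oplus S$, where $F$ is smooth on the plane $S$. As a $P$-module, $T$ is the permutation module twisted by a character $\chi$. On $P_0$ we have $\chi^2=1$, since otherwise $\chi,\chi^{-2},\chi^4$ would be three distinct weights of $P_0$ of multiplicity at least $3$. If $\chi^2=1$ on $P$, use $\chi$ and the action on $S$, which map $P$ to $C_2^2$.

Otherwise each $g\in P\setminus P_0$ has the eigenvalue $-1$ twice on $T^2$. Since $\dim V^R=5$, Lemma \ref{lem:sq}(1) forces $g$ to be trivial on $S$. So $P$ is trivial on $S$, and we use $\chi\colon P\to C_4$.

\medskip
\emph{Case 5: $Y$ has a weight.} Then it has a weight of order $4$, whose orbit maps onto $\Omega$ under squaring. As $\dim Y\le4$, this orbit has three elements and exhausts $Y$. So $R\cong C_4^2$, $\dim V^R=2$, $c\ne0$, and
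\[
F=F|_{V^R+T}+x_1^2t_1+x_2^2t_2+x_3^2t_3+c'x_1x_2x_3.
\]
The subspace $x_1=x_2=0$ is the fixed space of an element of $R$. Applying Lemma \ref{lem:test} twice shows that the $\ell_j$ are pairwise independent and do not divide $K$.

The group $G$ preserves both $K$ and $\ell_1\ell_2\ell_3$. If it induced $S_3$ on $\Omega$, then $\mu_3\cdot G|_{V^R}$ would be all of $G_K=C_3\wr C_2$. The only invariant cubics of that group are the multiples of $K$, a contradiction. So $G=Q\rtimes C_3$, and $Q$ acts diagonally on the $x_j$. Having three eigenvectors $\ell_j$, it is scalar on $V^R$, hence trivial there. Its entries on the $x_j$ therefore satisfy $a_j^4=(a_1a_2a_3)^2=1$, and $G\into\Gamma_{33}$.

\medskip
In the remaining cases $Y$ has no weight and has dimension $2$ or $4$. We note:
\begin{itemize}
\item[$(*)$] A $G_1$-stable plane $U\subset Y$ is a small $R$-module, and $U^2=T$.
\end{itemize}
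Indeed, if $U$ were large, then $G_1$ would preserve its pair of monomial lines, hence each line. This is impossible as $R\subset G_1$. So $U^2\subset V^R+T$ is $G_1$-stable, has a nontrivial weight and has dimension at most $3$.

\medskip
\emph{Case 6: $\dim Y=2$.} By $(*)$, the projective image of $G$ on $Y$ normalizes $C_2^2$. So $G|_Y\subset\C^*\cdot\GL(2,3)$, and the terms of $F$ involving $Y$ are $\sum q_jt_j$, as in example (34). Write $g|_Y=sg_0$ with $g_0\in\GL(2,3)$. Removing the odd-order part of the root of unity $s$ defines a homomorphism $\rho$. Its kernel acts on $Y+T$ through a group of odd order.

If $c=0$, then $V^R=T^2$, so $\rho$ is injective. By Lemma \ref{lem:test} all $\ell_j^3$ occur in $K$. A $2$-element fixes some index $j$, so it has $s^{12}=1$. Hence $\rho(G)\subset\Gamma_{34}$.

If $c\ne0$, then $s^6=1$, so $\rho(G)\subset\GL(2,3)$. A Sylow $2$-subgroup fixes some $t_j^2$, and hence $\ell_j$. As $K$ is smooth on the plane $\ell_j=0$, this subgroup induces a group of order at most $2$ on $V^R$. Hence $G\into\GL(2,3)\times C_2$.

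\medskip
\emph{Case 7: $\dim Y=4$.} Put $S=V^R+T$. Then $\dim V^R=1$, $c\ne0$ and $G|_S\subset\mu_3\times S_4$. If $Y$ is irreducible under $R$, some element acts on it as $-1$. Otherwise it is a sum of two small modules, since a large summand would be $G$-stable, contrary to $(*)$. In both cases $Y^2\perp Y$, so $Y^2=S$. The kernel $M$ of $G$ on $S$ is elementary abelian.

If $M$ has four weights on $Y$, then $G\into S_8$ by Lemma \ref{lem:test}. If it has one, then $|M|\le2$. Since $R$ is non-abelian, $G$ is then $\SL(2,3)$, $\GL(2,3)$ or the binary octahedral group, and all three lie in $\Gamma_{34}$.

In the other cases at most two weight spaces of $M$ have the same dimension, so $G_1$ stabilizes each of them. They are then two planes $U_1,U_2$, and $U_1U_2=0$ because $M$ is trivial on $Y^2$. By $(*)$ we get $Y^2=T$, a contradiction.
\end{proof}

\subsection{Groups with a component}
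We use the following list of the non-abelian simple groups with a nontrivial irreducible complex representation of degree at most $8$. The degrees are given in brackets; see \cite{HM01} and \cite{ATLAS}.
\begin{gather*}
A_5\,[3,4,5],\quad A_6\,[5,8],\quad A_7\,[6],\quad A_8\,[7],\quad A_9\,[8],\quad\PSL(2,7)\,[3,6,7,8],\quad\PSL(2,8)\,[7,8],\\
\PSL(2,11)\,[5],\quad\PSL(2,13)\,[7],\quad\PSU(3,3)\,[6,7],\quad\PSU(4,2)\,[5,6],\quad{\rm Sp}(6,2)\,[7].
\end{gather*}
The facts about their characters and subgroups used below are also in \cite{ATLAS}.

\begin{theorem}\label{thm:comp}
If $O(G)=1$ and $G$ has a component $E$, then $G$ is listed.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:sq}(1), an element of order $5$ preserving a smooth cubic form has all four primitive fifth roots of unity as eigenvalues, with equal multiplicities.

Suppose first that $E$ is not simple. Its center is a $2$-group; let $z$ be an involution in it. The dimension of $V_-$ is even and at most $4$. If it is $2$, then $E|_{V_-}\cong\SL(2,5)$. This contradicts the remark above, applied to $V$ and $V_+$.

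So $\dim V_-=4$ and $V_+=V_-^2$, on which $E$ acts nontrivially by Lemma \ref{lem:sq}(3). By Theorem \ref{thm:known}, $E|_{V_+}\cong A_5$. By the same remark $V_+$ is irreducible, so $F|_{V_+}$ is equivalent to $\sS_4$. Thus $E\cong\SL(2,5)$. The module $V_-$ is irreducible too, since the square of an invariant plane would be irreducible of dimension $3$.

The centralizer of $E$ is therefore abelian, so $E$ is the only component and $z$ is central in $G$. The kernel of $G$ on $V_+$ is an elementary abelian normal $2$-subgroup. It commutes with $E$, so it is $\langle z\rangle$. Hence $G/\langle z\rangle\into S_5$. A lift $g$ of a transposition is a reflection on $V_+$. If $g^2=z$, then one of $\pm\xi_4$ has multiplicity at least $2$, while $-1$ has multiplicity $1$. This is impossible, so $g^2=1$ and $G\into\Gamma_{35}$.

Now let all components be simple, and let $U\subset V$ be a nontrivial irreducible $E$-module, of dimension $d$. We first exclude some entries of the list.
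\begin{itemize}
\item An element of order $13$ needs $12$ distinct eigenvalues, so $E\ne\PSL(2,13)$.
\item For $\PSL(2,7)$ with $d=3$, the module $U^2$ is irreducible of dimension $6$, which is too large.
\item For $A_5$ with $d=3$, the module $U^2$ contains the irreducible module of dimension $5$. An element of order $5$ then has irrational trace on $V$. The same happens for $A_6$ with $d=8$.
\item The group $\PSU(3,3)$ contains $C_4^2\rtimes S_3$, and $\PSU(4,2)\subset{\rm Sp}(6,2)$ contains $C_2^4\rtimes C_5$, with faithful actions. These two subgroups satisfy the hypothesis of Theorem \ref{thm:constr} but embed in none of the groups there.
\end{itemize}

Suppose $d=4$, so that $E=A_5$. Up to scalars $U$ has a unique invariant trilinear form, that of $\sS_4$. If $V\cong U\otimes\C^2$, then $F$ is the tensor product of $\sS_4$ and a binary cubic form. The latter must be smooth, so $F$ is equivalent to $\sS_4+\sS_4$. Otherwise $V=U\oplus V^E$, and $F|_U\neq0$ since $\dim U^2\geq4$. A second component, if there is one, is $A_5$ acting irreducibly on $V^E$ and trivially on $U$. So $G$ preserves the smooth form $F|_U+F|_{V^E}$. In both cases Proposition \ref{prop:part} applies.

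Suppose $d\ge5$. Then $V=U\oplus V^E$, and $E$ is the only component. An element centralizing $E$ is scalar on $U$, and the scalar is a cube root of unity by Lemma \ref{lem:sq}(1). Hence $G\into A\times C$. Here $A$ is the stabilizer of the character of $U$ in $\Aut(E)$, and $C$ is the quotient of $G|_{V^E}$ by its largest normal subgroup of odd order.

For $d\ge7$ we have $C=1$ and $A\into S_9$. For $d=6$ we get $S_7\times C_2$ or $\PGL(2,7)\times C_2$. For $d=5$ we get $S_5\times C_4$, $\PSL(2,11)\times C_4$ or $S_6\times C_4$. All but the last are listed, and so is $S_6\times C_2$.

It remains to exclude $E=A_6$ with $C=C_4$. Here $F=p_3(u)+p_2(u)\ell(y)+K(y)$, where $U=\{u\in\C^6:\sum u_i=0\}$ and $p_k=\sum u_i^k$. The form $p_3$ is singular at $u_0=(1,1,1,-1,-1,-1)$, so $\ell\ne0$. A $2$-element of $G$ acts on $U$ by a permutation, so it fixes $\ell$. If it has order $4$ on $V^E$, then it has no invariant vector in the plane $\ell=0$. By Lemma \ref{lem:sq}(4), $K$ is singular on this plane, so $dK_y=a\ell$ at some $y\ne0$ in it. Choose $b$ with $p_2(bu_0)=-a$. Then $F$ is singular at $(bu_0,y)$, a contradiction.
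\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Subsection \ref{ss:ex}, every listed group acts faithfully on a smooth cubic sixfold. Conversely, regard $G=\Aut(X_F)$ as a direct factor of $G_F$. If $O(G)\ne1$, then $G$ has a nontrivial abelian normal subgroup of odd order. So it is listed by Lemma \ref{lem:odd} and Proposition \ref{prop:part}. If $O(G)=1$, then by (2.3) one of Theorems \ref{thm:2}, \ref{thm:constr} and \ref{thm:comp} applies.

It remains to rule out $\Gamma_i\into\Gamma_j$ for $i\ne j$. Apart from $\Gamma_{29},\dots,\Gamma_{32}$, the non-abelian Sylow $2$-subgroups are as follows.
\begin{center}
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\hline
$D_8\wr C_2$&1, 9, 26&$D_8\times C_2^2$&18&$D_{16}\times C_2$&20\\
$C_4\times D_8$&2, 7&$D_8\times C_2$&21&$Q_8\times C_2$&23\\
$C_8\times D_8$&4, 10&$G(4,1)\times C_2$&3&$G(8,4)$&34\\
$D_8\times D_8$&5&$G(8,4)\times C_2$&19&$QD_{16}$&35\\
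$G(8,1)$&8&$QD_{16}\times C_2$&17, 22&&\\
\hline
\end{tabular}
\end{center}

(1) \emph{$i=1,9,12,14,25,26,27$.} Divisibility of orders leaves only $(i,j)=(26,1)$, and $A_9$ does not embed in $\Gamma_1$.

(2) \emph{$i=16,18,20,21$.} Only these four groups have elements of order $42$, and only $\Gamma_{16}$ has one of order $63$. Divisibility leaves $(20,18)$ and $(21,18)$. But $\Gamma_{18}$ contains neither $\PGL(2,7)$ nor $C_3.A_7$.

(3) \emph{$i=4,6$.} No other group in the list contains $C_8\times C_4$ and has order divisible by $81$. This leaves $(6,4)$. Every homomorphism $H_{108}\to S_4$ kills the non-abelian group $O_3(H_{108})$, so $H_{108}$ does not embed in the product of $C_3\wr S_4$ with an abelian group.

(4) \emph{$i=2,5,7,10$.} Elements of order $20$ occur only for $j=2,5,7,9,10,14,26$, and elements of order $40$ only for $j=10$. Divisibility leaves $(7,2)$ and $(7,5)$. The centralizers of an element of order $5$ in $\Gamma_7,\Gamma_2,\Gamma_5$ are $C_{15}\times H_{108}$, $C_5\times H_{108}$ and $C_5\times(C_3\wr S_4)$. By their orders and by (3), the first embeds in neither of the others.

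(5) \emph{$i=8,11,13,15,24,28,29,30$.} These are the groups with an element of order $16$. Comparing orders, and the exponents and commutativity of the Sylow $2$-subgroups, leaves $(29,8)$, $(30,8)$ and $(30,29)$. The center of a non-abelian finite subgroup of $\GL(2,\C)$ consists of its scalars. Modulo scalars, elements of order $16$ have order $2$ in $G(8,1)$, order $8$ in $\Gamma_{29}$, and order $4$ in $\Gamma_{30}$ if they are diagonal. This excludes all three pairs.

(6) \emph{$i=3,17,19,22,23$.} These are the groups of order divisible by $9$ that contain $Q_8\times C_2$. Divisibility leaves $(19,3)$, $(22,3)$, $(23,3)$ and $(22,17)$. The first fails because $G(4,1)\times C_2$ does not contain $D_{16}$. The others fail because $\SL(2,3)\into\Gamma_j$ requires $Q_8\into O^2(\Gamma_j)$, and hence $j\in\{1,22,23,26,34,35\}$.

(7) \emph{$i=33,34,35$.} Of the six groups just named, only $\Gamma_{34}$ contains $G(8,4)$. Only $\Gamma_{35}$ contains $\SL(2,5)$, since $\SL(2,5)$ does not embed in $S_9$. Finally, $O^2(\Gamma_j)$ contains $C_4^2$ only for $j=33$. For $j=1,26$, note that a subgroup $C_4^2\subset S_9$ contains a $4$-cycle, which is odd.

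(8) \emph{$i=31,32$.} The commutator subgroups have orders $2$ and $4$, so these two groups are not isomorphic. Every other non-abelian Sylow $2$-subgroup embeds in $C_2\times\GL(2,\C)$, $C_8\times D_8$ or $S_8$. Both groups have noncyclic center and no direct factor $C_2$, which excludes $C_2\times\GL(2,\C)$.

The group $\Gamma_{31}$ has the central element $(\xi_4I,1)$ of order $4$, whose square is a commutator. No subgroup of $C_8\times D_8$ has such an element. In $S_8$ it would be a product of two $4$-cycles, whose centralizer $C_4\wr C_2$ has order $32$ and cyclic center.

The commutator subgroup of $\Gamma_{32}$ is too large for $C_8\times D_8$. Its diagonal subgroup is $C_4\times C_2^2$, and $(\tau,\tau)$ normalizes none of the cyclic subgroups of order $4$ in it. On the other hand, a subgroup $C_4\times C_2^2\subset S_8$ is the product of the groups it induces on its orbits. So it contains a unique subgroup generated by a $4$-cycle, and its normalizer preserves that subgroup. Hence $\Gamma_{32}$ does not embed in $S_8$.

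This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
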